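\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{Proposition}{Proposition}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem{Lemma}[Proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Example}[Proposition]{Example}

\newcommand{\BR}{\operatorname{BR}}
\newcommand{\EoP}{\operatorname{EoP}}
\newcommand{\ud}{u^{\textnormal{d}}}
\newcommand{\ua}{u^{\textnormal{a}}}
\newcommand{\rd}{r^{\textnormal{d}}}
\newcommand{\pd}{p^{\textnormal{d}}}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\sv}{\mathbf{s}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\CC}{\mathcal{C}}
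\newcommand{\MM}{\mathcal{M}}
\newcommand{\ol}{\overline}

\begin{document}

\title{What a Learning Defender Can Secure against Arbitrary Manipulation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A defender who learns her commitment in a Stackelberg security game can be misled by an attacker who imitates false payoffs. Gan, Guo, Tran-Thanh, An and Wooldridge showed that an unrestricted attacker leads her to a maximin strategy. They computed the optimal deterministic countermeasure for finitely many attacker types, and proposed a heuristic for infinitely many. We determine exactly what the defender can guarantee when the attacker may have, and may report, any payoffs. We first extend their negative result: \emph{every} deterministic policy is equivalent to a fixed strategy chosen without learning. We then show that randomization changes this. Let the defender's payoffs lie in $[0,1]$, and let $g$ be nondecreasing. In every game she can obtain $g(t)$ from each attacker who would have given her $t$ if truthful, while never losing more than a fraction $\ell$ of her maximin utility, if and only if
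\[
g(1)+\int_0^1\frac{g(t)}{t^2}\,dt\ \le\ 2\alpha-\alpha^2,\qquad \alpha=\min\{\sqrt{\ell},\tfrac12\}.
\]
In particular, the minimax regret is $e^{-3/4}$. For payoffs in $[1,H]$, the optimal worst-case efficiency is $(3/4+o(1))/\ln H$, whereas deterministic policies, truthful policies and the earlier heuristic all achieve only $1/H$.
\end{abstract}

\section{Introduction}

In a Stackelberg security game (SSG), a defender commits to a randomized allocation of resources, and an attacker chooses a target after observing her commitment. The best commitment depends on the attacker's payoffs, and several algorithms learn it from his responses \cite{letchford,blum,peng}. An attacker who anticipates this can respond as if he had other payoffs, in effect \emph{reporting} a false type.

Gan, Guo, Tran-Thanh, An and Wooldridge \cite{gan} proved that this defeats the purpose of learning. If the attacker may report any type, one of his optimal reports makes the defender play a maximin strategy, which she could have computed on her own \cite[Theorem~3]{gan}. As a remedy, they let her commit to a \emph{policy} that maps reports to outcomes. They measured a policy by its \emph{efficiency} (EoP), the worst ratio between her utility and what she would get from a truthful attacker. For a finite type set they gave a polynomial-time algorithm for the best deterministic policy \cite[Theorem~10]{gan}. For infinite or unknown type sets they proposed a randomized \emph{quantal response} (QR) policy, supported by experiments. The remedy with a proof thus does not cover the unrestricted attacker of the negative result, and to our knowledge no policy was known to guarantee more than the maximin utility against him.

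We find all guarantees that are possible against this attacker.
(i) We extend the maximin theorem from one learning rule to all deterministic policies: each is equivalent to a fixed strategy (Theorem~\ref{thm:collapse}). Truthful randomized policies and the QR policy also have no nontrivial worst-case guarantee (Theorem~\ref{thm:useless}).
(ii) Our main result, Theorem~\ref{thm:main}, is the characterization stated in the abstract. At $\ell=0$ it says that nothing beyond the maximin utility can be promised. Risking a fraction $\ell\le 1/4$ of that utility buys a guarantee of size $2\sqrt\ell-\ell$, and risking more buys nothing further.
(iii) We deduce the exact optimal worst-case EoP and regret (Corollary~\ref{crl:values}). In every game with at least two resources and a fully mixed maximin strategy, the best deterministic policy has EoP exactly $1/H$, where $H$ is the ratio of the defender's largest reward to her maximin utility. Our policy has EoP at least $3/(4+4\ln H)$.
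(iv) Up to an arbitrarily small loss, the policy can be evaluated in polynomial time (Theorem~\ref{thm:time}). The characterization also extends to scheduling constraints if the defender may draw her policy publicly at random (Theorem~\ref{thm:schedules}).

\paragraph{Additional Related Work}
Imitative deception in SSGs was also studied by Nguyen and Xu \cite{nguyenxu}. For general Stackelberg games with finitely many types, Gan et al.\ \cite{imitative} studied deterministic and randomized policies, with and without incentive compatibility. Birmpas et al.\ \cite{birmpas} showed that an unrestricted follower can induce exactly the outcomes that give the leader at least her maximin utility; there the leader takes the report at face value. Ananthakrishnan et al.\ \cite{knowledge} showed that an uninformed player may be unable to reach her Stackelberg value through repeated play. Arunachaleswaran, Collina and Schneider \cite{menus} optimize learning algorithms against a given finite set of opponents by viewing an algorithm as a \emph{menu} of outcome distributions, and we take the same view of policies.

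Two classical ideas enter our proofs. One is randomized pricing against a buyer of unknown value, for which the minimax regret is $1/e$ \cite{bergemann} and the best ratio is $1/(1+\ln H)$ \cite{eren}. Our lower bound uses the envelope argument of that theory \cite{myerson}. The other is the potential function of congestion games \cite{beckmann}. What is specific to SSGs is that the defender cannot refuse to trade. Every report must lead to some attack, other types can exploit that attack, and all the attacks offered for one report share one resource budget.

\section{SSG Preliminaries}
\label{sec:model}

We use the model of \cite{gan}. There are $n$ targets, forming a set $T$, and $m$ resources, $1\le m<n$. The defender chooses a coverage vector in
\[
\CC=\{\cc\ge 0:\|\cc\|\le1\},\qquad\text{where }\ \|\cc\|=\max\Big\{\max_i c_i,\ \tfrac1m\textstyle\sum_i c_i\Big\}.
\]
An attacker \emph{type} $\theta$ consists of rewards $r_i$ and penalties $p_i<r_i$; we write $w_i=r_i-p_i$. Throughout, $\Theta$ is the set of \emph{all} types. An attack on $i$ gives the players
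\[
\ud(\cc,i)=\ud(c_i,i)=\pd_i+(\rd_i-\pd_i)c_i,\qquad \ua_\theta(\cc,i)=\ua_\theta(c_i,i)=r_i-w_ic_i,
\]
where $0\le\pd_i<\rd_i$. Let $\BR_\theta(\cc)=\arg\max_i\ua_\theta(\cc,i)$. An outcome $(\cc,i)$ is \emph{feasible for $\theta$} if $\cc\in\CC$ and $i\in\BR_\theta(\cc)$. A strong Stackelberg equilibrium (SSE) on $\theta$ is a feasible outcome that is best for the defender, and $\hat u(\theta)$ is her utility in it. Her maximin utility is $\ol u=\max_{\cc\in\CC}\min_i\ud(\cc,i)$, so $\hat u(\theta)\ge\ol u>0$. For $t\le \rd_i$, let $\chi_i(t)$ be the least $x\ge0$ with $\ud(x,i)\ge t$. The vector $\ol\cc$ with $\ol c_i=\chi_i(\ol u)$ is the least maximin strategy.

The \emph{value} of a type is $v_\theta=\min_{\cc\in\CC}\max_i\ua_\theta(\cc,i)$, and its \emph{thresholds} are $s_i=(r_i-v_\theta)/w_i$. Thus
\[
\ua_\theta(\cc,i)=v_\theta+w_i(s_i-c_i).
\]
When analyzing one type we may shift its payoffs so that $v_\theta=0$. We then call it \emph{normalized} and write $R=\max_i w_is_i$. Let $\sv^+$ be the positive part of $\sv$. The next lemma is essentially known \cite{kiekintveld,korzhyk}, and it shows that $R>0$. Proofs not given in the text are in the appendix.

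\begin{Lemma}
\label{lmm:thresholds}
(i) Every type has $\|\sv^+\|=1$. Conversely, if $\|\sv^+\|=1$ and all $w_i>0$, the type with utilities $w_i(s_i-c_i)$ has value $0$ and thresholds $\sv$.
(ii) There is an outcome $(\cc,i)$ feasible for $\theta$ with $c_i=x$ if and only if $0\le x\le s_i$. Hence $\hat u(\theta)=\max_{i:s_i\ge0}\ud(s_i,i)$.
\end{Lemma}

\paragraph{Policies}
A \emph{policy} $\pi$ maps each report $\beta\in\Theta$ to a distribution over outcomes feasible for $\beta$. As in \cite{gan}, the attacker knows the policy and keeps behaving as the type he reported. Both utilities depend on the distribution only through its \emph{lottery} $L=(\sigma,\yy)$. Here $\sigma_i$ is the probability that $i$ is attacked, and $y_i$ is the probability that $i$ is attacked and covered:
\[
\ua_\theta(L)=\sum_i(r_i\sigma_i-w_iy_i),\qquad \ud(L)=\sum_i\big(\pd_i\sigma_i+(\rd_i-\pd_i)y_i\big).
\]
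By Lemma~\ref{lmm:thresholds}, a lottery can be assigned to a report with thresholds $\sv$ exactly when $y_i\le\sigma_is_i$ for all $i$. We then call it feasible for that report.

An \emph{optimal lottery} of type $\theta$ maximizes $\ua_\theta$ over the closure of $\{\pi(\beta):\beta\in\Theta\}$. Let $D_\pi(\theta)$ be the defender's highest utility over these lotteries, and let $\EoP(\pi)=\inf_\theta D_\pi(\theta)/\hat u(\theta)$. Taking the closure can only favor the defender, so it only strengthens our impossibility results. Under the policies we construct, optimal lotteries come from actual reports. A policy is \emph{deterministic} if it assigns one outcome to each report, and \emph{truthful} if $\pi(\theta)$ is an optimal lottery of $\theta$ for every $\theta$.

\section{Manipulating Any Deterministic or Truthful Defender}

We begin by showing that the maximin theorem of \cite{gan} is an instance of a general fact. That theorem lets the attacker choose among the SSEs on his report, so we allow several outcomes per report.

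\begin{Theorem}
\label{thm:collapse}
Suppose each report is assigned a nonempty set of feasible outcomes, and the attacker chooses a report and one of its outcomes. There is a strategy $\qq\in\CC$ such that the optimal lotteries of every type $\theta$ are exactly those of the outcomes $(\qq,i)$, $i\in\BR_\theta(\qq)$. If the assigned outcomes are the SSEs, then $\qq=\ol\cc$, and each $(\ol\cc,i)$ is itself an assigned outcome.
\end{Theorem}

\begin{proof}
Each target $i$ occurs in an assigned outcome, since some type always prefers $i$. Let $q_i$ be the infimum of $c_i$ over the assigned outcomes $(\cc,i)$. An attacker cares only about the attacked target and its coverage, so his optimal lotteries are as stated. To see that $\qq\in\CC$, take the type with utilities $q_j-c_j$, $j\in T$, and an outcome $(\cc,i)$ assigned to it. As $i$ is a best response, $q_j-c_j\le q_i-c_i\le0$ for all $j$. So $\qq\le\cc$.

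An SSE gives the defender at least $\ol u$, so in the second statement $\qq\ge\ol\cc$. Also $\|\ol\cc\|=1$, as otherwise she could raise all coverages. Fix $i$. Let $s_j=\ol c_j$ if $\ol c_j>0$ or $j=i$, and $s_j=-1$ otherwise. Since $\ud(\ol\cc,j)=\ol u\le\ud(\ol\cc,i)$ whenever $\ol c_j>0$, Lemma~\ref{lmm:thresholds} shows that $(\ol\cc,i)$ is an SSE on a type with these thresholds. So $q_i=\ol c_i$.
\end{proof}

The last step is the construction of \cite{gan}, written in terms of thresholds. The theorem identifies the optimal deterministic policy under a condition that holds whenever a maximin strategy is fully mixed.

\begin{Corollary}
\label{crl:det}
If $m\ge2$ and $\ol u<\rd_i$ for all $i$, then the highest EoP of a deterministic policy is $\ol u/\max_i\rd_i$. It is attained by always playing $\ol\cc$.
\end{Corollary}

\begin{proof}
Playing $\ol\cc$ achieves at least this ratio. For any deterministic policy, take $\qq$ from Theorem~\ref{thm:collapse} and $i$ with $\ud(\qq,i)\le\ol u$; then $q_i<1$. Let $k$ maximize $\rd_k$. Consider a type with $s_i=s_k=1$, all other thresholds negative, and $w_i$ so large that $\BR_\theta(\qq)=\{i\}$. It has $\hat u(\theta)=\rd_k$ and $D_\pi(\theta)\le\ol u$.
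\end{proof}

Randomization does not help in the worst case if the policy is truthful. Nor does it help in the form of the QR policy of \cite{gan}, which plays an SSE strategy $\cc$ on the report $\beta$ and induces each $i\in\BR_\beta(\cc)$ with probability proportional to $e^{\varphi\,\ud(\cc,i)}$, for a parameter $\varphi>0$.

\begin{Theorem}
\label{thm:useless}
For every $\epsilon\in(0,1/3)$ there is an SSG with three targets, one resource and defender payoffs in $[0,1]$ with the following property. If $\pi$ is deterministic, truthful, or a QR policy, then some type has $\hat u(\theta)\ge1-\epsilon$ and $D_\pi(\theta)\le2\epsilon$.
\end{Theorem}

A useful policy must therefore both randomize and let the attacker lie. There is no revelation principle here, because the lottery that a type chooses need not be feasible for that type.

\section{Handling Arbitrary Manipulation --- The Exact Guarantees}

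The defender has two aims. She wants a high utility when the attacker's true type is favorable, and she does not want to fall far below $\ol u$, which she can get without learning.

\begin{Definition}
Let $\ell\in[0,1]$ and let $g:[0,1]\to[0,1]$ be nondecreasing. In a game with defender payoffs in $[0,1]$, an \emph{$(\ell,g)$-policy} is a policy $\pi$ such that
\[
D_\pi(\theta)\ \ge\ \max\big\{(1-\ell)\,\ol u,\ g(\hat u(\theta))\big\}\qquad\text{for all }\theta\in\Theta.
\]
\end{Definition}

Taking $\ell=1$ drops the second aim. Define
\[
I(g)=g(1)+\int_0^1\frac{g(t)}{t^2}\,dt,\qquad
\Gamma(\ell)=\begin{cases}2\sqrt\ell-\ell,&\text{if }\ell\le1/4,\\ 3/4,&\text{if }\ell\ge1/4.\end{cases}
\]

\begin{Theorem}
\label{thm:main}
Every SSG with defender payoffs in $[0,1]$ has an $(\ell,g)$-policy if and only if
\[
I(g)\le\Gamma(\ell).
\]
When this holds, the policy can be chosen so that every type has an optimal report that meets the guarantee. When the inequality is strict, it can be chosen so that every optimal report does.
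\end{Theorem}

We prove sufficiency in Section~\ref{sec:construction} and necessity in Appendix~\ref{app:necessity}. The policy uses no information about the attacker's type beyond his report. Particular choices of $g$ give the following values.

\begin{Corollary}
\label{crl:values}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The least bound on the regret $\sup_\theta(\hat u(\theta)-D_\pi(\theta))$ achievable in all games with defender payoffs in $[0,1]$ is $e^{-3/4}\approx0.472$.
\item Let $H>1$. The highest EoP achievable in all games with defender payoffs in $[1,H]$ is the unique $\xi\in(1/H,1)$ with
\[
\xi\,\ln\frac{(H-1)\,\xi}{1-\xi}=\frac34 .
\]
As $H\to\infty$, $\xi=(3/4+o(1))/\ln H$.
\item Every game has a policy with $\EoP(\pi)\ge 3/(4+4\ln H)$, where $H=\max_i\rd_i/\ol u$.
\end{enumerate}
In each case the policy can also guarantee $\frac34\ol u$ against every type.
\end{Corollary}

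\begin{proof}
For (i), $g(t)=(t-t_0)^+$ has $I(g)=\ln(1/t_0)$ for $0<t_0\le1$. For (ii), rescale utilities by $u\mapsto(u-1)/(H-1)$. An EoP of $\xi$ becomes the guarantee $g(t)=\xi(t-t_0)^+$ with $t_0=\frac{1-\xi}{(H-1)\xi}$. Then $I(g)=\xi\ln(1/t_0)$, which increases from $0$ to $\infty$ on $(1/H,1)$. For (iii), scale the largest reward to $1$, so that $\hat u(\theta)\ge1/H$ for all $\theta$. The function equal to $\xi t$ for $t\ge1/H$ and to $0$ below has $I(g)=\xi(1+\ln H)$. Finally, $\Gamma(1/4)=\Gamma(1)$.
\end{proof}

Table~\ref{tbl:values} compares (ii) with Theorem~\ref{thm:useless}. By Corollary~\ref{crl:det}, the policy in (iii) beats the optimal deterministic policy in every game covered by that corollary with $H\ge3$.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
$H$ & $2$ & $10$ & $100$ & $1000$\\
\midrule
Deterministic, truthful or QR policies & $0.500$ & $0.100$ & $0.010$ & $0.001$\\
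All policies & $0.735$ & $0.410$ & $0.224$ & $0.146$\\
\bottomrule
\end{tabular}
\caption{The best EoP that can be guaranteed when the defender's payoffs lie in $[1,H]$.}
\label{tbl:values}
\end{table}

\section{Constructing the Optimal Policy}
\label{sec:construction}

A small example explains the constant $3/4$.

\begin{Example}
Let $m=1$. Suppose that the defender covers each target with probability equal to the positive part of its reported threshold, and induces an attack on it with the same probability $\sigma_i$. Whatever a normalized type reports, he gets
\[
\sum_i w_i\sigma_i(s_i-\sigma_i)\ \le\ \tfrac14\sum_{i:s_i>0}w_is_i^2\ \le\ R/4 .
\]
Now add an option. With probability $1/4$ he attacks an uncovered target of his choice. With probability $3/4$ he attacks a target $i$ of his choice at coverage $\chi_i(t)$. Every type with $\hat u(\theta)\ge t$ gets at least $R/4$ from this option, and it gives the defender at least $3t/4$.
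\end{Example}

The full policy has to serve all values of $t$ together, protect the maximin utility, and fit each lottery within $m$ resources.

\subsection{From Menus to Policies}

Call a lottery \emph{implementable} if $\yy=\sigma\circ\cc$ for some $\cc\in\CC$, where $\circ$ is the entrywise product. A \emph{menu} is a compact set $\MM$ of implementable lotteries that contains, for each report, a designated \emph{fallback} lottery feasible for that report. Algorithm~\ref{alg:policy} turns a menu into a policy.

\begin{algorithm}[h]
\caption{The policy of a menu $\MM$, on report $\beta$.}
\label{alg:policy}
\begin{enumerate}[leftmargin=1em]
\item Compute the thresholds $\sv$ of $\beta$. Let $\sigma$ be the distribution on $\{i:s_i\ge0\}$ with $\sigma_i\propto1/w_i$.
\item If $(\sigma,\gamma\,\sigma\circ\sv^+)\in\MM$ for some $\gamma\in[0,1]$, play this lottery for the least such $\gamma$.
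\item Otherwise, play the fallback lottery of $\beta$.
\end{enumerate}
\end{algorithm}

\begin{Lemma}
\label{lmm:menu}
Algorithm~\ref{alg:policy} defines a policy whose lotteries lie in $\MM$. For each $\theta$, every maximizer of $\ua_\theta$ over $\MM$ is the lottery of some report.
\end{Lemma}

\begin{proof}
The lottery in Step~2 is feasible for $\beta$, which gives the first claim. Let $(\sigma,\sigma\circ\cc)$ be a maximizer, with $\cc\in\CC$ zero outside the support $S$ of $\sigma$. Choose $\sv$ nonnegative on $S$ and negative elsewhere, with $\|\sv^+\|=1$ and $\cc=\|\cc\|\,\sv^+$. Report a type with these thresholds and $w_i=1/\sigma_i$ on $S$. Step~2 applies with this $\sigma$ and some $\gamma\le\|\cc\|$. If $\gamma<\|\cc\|$, the output would be strictly better for $\theta$ than the maximizer. So $\gamma=\|\cc\|$.
\end{proof}

\subsection{The Optimal Menu}

Assume $I(g)\le\Gamma=\Gamma(\ell)$. If $I(g)=0$, then $g=0$ and the defender can always play $\ol\cc$. So assume $I(g)>0$, and put
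\[
\alpha=\min\{\sqrt\ell,\tfrac12\}>0,\qquad \mu=\alpha(1-\alpha),\qquad f=(1-\alpha)(1-2\alpha),\qquad \zeta=\frac{\Gamma}{I(g)}-1\ge0 .
\]
These satisfy
\begin{equation}
\label{eq:constants}
f+\mu=1-\Gamma,\qquad 2\mu\le1-f\le4\mu\le1 .
\end{equation}
Replacing $g$ by its right-continuous version makes it no smaller and keeps $I(g)$. Since $I(g)$ is finite, $g(0)=0$. Define the measure $d\nu(t)=dg(t)/t$ on $(0,1]$, and let $X(K)=\nu((0,K])$. As $1/t=1+\int_t^1x^{-2}dx$, we have $X(1)=I(g)$. Finally, let
\[
h(z)=\int_0^1\min\{1,zx\}\,dx\ \le\ \min\{1,z/2\},\qquad
Z(b)=\begin{cases}2m(1-\mu/b),&\text{if }\mu\le b\le2\mu,\\ mb/(2\mu),&\text{if }b\ge2\mu.\end{cases}
\]

\begin{Definition}[\textbf{Offer}]
An \emph{offer of level} $K\in[0,1]$ is a lottery whose probability mass consists of three parts.
\begin{itemize}
\item The \emph{free part} has mass $f+\zeta X(K)$. It is placed on any targets, at coverage $0$.
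\item The \emph{priced part} has mass $X(K)$. For $t\in(0,K]$, the mass $d\nu(t)$ is placed, measurably in $t$, on any targets $i$ with $\rd_i\ge t$, at coverage $\chi_i(t)$.
\item The \emph{congested part} has mass $b(K)=1-f-(1+\zeta)X(K)$. For any distribution $\lambda$ on $T$, target $i$ receives mass $b(K)\lambda_i$ at coverage $h(Z(b(K))\lambda_i)$.
\end{itemize}
\end{Definition}

By \eqref{eq:constants}, $\mu\le b(K)\le1-f$. The defender's payoffs are nonnegative, so the priced part alone shows that
\begin{equation}
\label{eq:revenue}
\ud(L)\ge\int_{(0,K]}t\,d\nu(t)=g(K)\qquad\text{for every offer $L$ of level $K$.}
\end{equation}
An offer need not be implementable. We let $\MM$ consist of the implementable lotteries $L=(\sigma,\yy)$ such that $\ud(L)\ge(1-\ell)\ol u$ and, for some $\yy'\le\yy$, the lottery $(\sigma,\yy')$ is in the closure of the set of offers. This set is compact. By the next lemma, it is a menu.

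\begin{Lemma}
\label{lmm:fallback}
For every report, $\MM$ contains a lottery feasible for that report.
\end{Lemma}

Raising the level takes mass away from the congested part. The function $Z$ is chosen so that this never hurts the attacker.

\begin{Lemma}
\label{lmm:congestion}
Fix a normalized type. Let $V(b)$ be the largest contribution that a congested part of mass $b\ge\mu$ can make to his utility. Then $V$ is nonincreasing. Moreover, $V(b)$ is attained by a distribution $\lambda$ such that, with $z_i=Z(b)\lambda_i$:
\begin{enumerate}[label=(\roman*)]
\item if $b\le2\mu$, then $\min\{1,z_i\}\le s_i$ whenever $\lambda_i>0$;
\item if $b\ge2\mu$, then $z_i\ge s_i$ for all $i$.
\end{enumerate}
\end{Lemma}

The key step is that the attacker's best offer at the level of his true type fits within the resource budget.

\begin{Lemma}
\label{lmm:key}
Let $\theta$ be normalized and $K=\hat u(\theta)$. There is an implementable offer $L_\theta$ of level $K$ such that every offer $L$ of level $K'\le K$ satisfies
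\[
\ua_\theta(L)\le\ua_\theta(L_\theta)-\zeta R\,\big(X(K)-X(K')\big).
\]
\end{Lemma}

\begin{proof}
For $t\le K$, let $B(t)=\max_{i:\rd_i\ge t}\ua_\theta(\chi_i(t),i)$. By Lemma~\ref{lmm:thresholds}, $B(t)\ge0$. The three parts of an offer are chosen independently, so the attacker's best utility at level $K'\le K$ is
\[
\big(f+\zeta X(K')\big)R+\int_{(0,K']}B(t)\,d\nu(t)+V(b(K')).
\]
The last two terms are nondecreasing in $K'$. So the inequality holds if $L_\theta$ is a best offer of level $K$. Choose its congested part as in Lemma~\ref{lmm:congestion}, its priced part on the first maximizer in $B(t)$, and its free part on a target with $w_is_i=R$.

It remains to show that $L_\theta=(\sigma,\yy)$ is implementable. Its free and priced mass on a target $i$ has coverage at most $s_i$, because it gives the attacker nonnegative utility. Let $b=b(K)$. If $b\le2\mu$, the congested mass also has coverage $h(z_i)\le\min\{1,z_i\}\le s_i$. Then $L_\theta$ is implemented by a vector below $\sv^+\in\CC$.

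Suppose $b\ge2\mu$. Let $k=m/(4\mu)$, and let $b_i=b\lambda_i$ and $a_i$ be the congested and priced masses on $i$. Then $s_i\le z_i=2kb_i$, and so
\[
y_i\ \le\ b_iz_i/2+a_iz_i\ =\ kb_i^2+2kb_ia_i\ \le\ k(b_i+a_i)^2\ \le\ k(b_i+a_i)\,\sigma_i .
\]
The coverages $y_i/\sigma_i$ on the support of $\sigma$ are each at most $1$. By \eqref{eq:constants}, their sum is at most $k(1-f)\le m$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
Use the policy of $\MM$. By Lemma~\ref{lmm:menu}, the lotteries of a type's optimal reports are exactly his maximizers over $\MM$. All of them give the defender at least $(1-\ell)\ol u$. Fix a normalized type $\theta$ and let $K=\hat u(\theta)$. If $g(K)\le(1-\ell)\ol u$, we are done. Otherwise $L_\theta\in\MM$ by \eqref{eq:revenue}. We claim that every $L\in\MM$ satisfies
\begin{equation}
\label{eq:dichotomy}
\ud(L)\ge g(K)\qquad\text{or}\qquad\ua_\theta(L)\le\ua_\theta(L_\theta)-\zeta R\,\big(g(K)-\ud(L)\big).
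\end{equation}
Indeed, an offer that fails the first inequality has a level $K'<K$, and
\[
X(K)-X(K')\ge g(K)-g(K')\ge g(K)-\ud(L).
\]
It therefore satisfies the second by Lemma~\ref{lmm:key}. Condition \eqref{eq:dichotomy} is preserved under limits and under increasing $\yy$, which proves the claim.

Now let $L$ maximize $\ua_\theta$ over $\MM$. If $\zeta>0$, then \eqref{eq:dichotomy} forces $\ud(L)\ge g(K)$. If $\zeta=0$ and $\ud(L)<g(K)$, then $L_\theta$ is also a maximizer, and $\ud(L_\theta)\ge g(K)$.
\end{proof}

\subsection{Computation and Scheduling Constraints}

Although the type set is infinite, the policy needs to be evaluated only on the one report that is made.

\begin{Theorem}
\label{thm:time}
Let $\alpha\in(0,1/2]$ and the defender's payoffs in $[0,1]$ be rational. Let $g$ be a nondecreasing right-continuous step function, given by rational breakpoints and values, with $I(g)<2\alpha-\alpha^2$. There is an $(\alpha^2,g)$-policy whose output on a rational report is computable in time polynomial in the bit length of these data and the report. Every optimal report meets the guarantee.
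\end{Theorem}

Rounding $g$ down to a step function thus achieves each bound of Corollary~\ref{crl:values} up to an additive $\epsilon$, in time polynomial in the input size and $1/\epsilon$.

The uniform resource constraint was needed to fit all prices into one lottery. It can be dropped if the defender draws a policy at random and announces it before the report. We call this a \emph{publicly drawn} policy, and average $D_\pi$ over the draw.

\begin{Theorem}
\label{thm:schedules}
Allow $\CC$ to be any compact, convex, downward-closed subset of $[0,1]^n$ with nonempty interior. Every such game with defender payoffs in $[0,1]$ has a publicly drawn $(\ell,g)$-policy if and only if $I(g)\le\Gamma(\ell)$.
\end{Theorem}

This covers arbitrary schedules under the usual assumption that subsets of schedules are schedules \cite{korzhyk}. It also shows that public randomness does not improve on Theorem~\ref{thm:main}.

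\section{Conclusion}

Against an unrestricted attacker, no deterministic policy gains anything from learning. A randomized policy that tolerates lies does, and the inequality $I(g)\le\Gamma(\ell)$ describes exactly what it can promise. This optimality is in the worst case over games. We leave open the complexity of finding the best randomized policy for a given game, and whether public randomness is needed under scheduling constraints.

\clearpage
\appendix
\section*{\LARGE Appendix}

\section{Thresholds and Restricted Policies}

\subsection{Proof of Lemma~\ref{lmm:thresholds}}

\begin{proof}
(i) A strategy $\cc$ holds the attacker to at most $v_\theta$ exactly when $\cc\ge\sv^+$. Hence $\|\sv^+\|\le1$. If $\|\sv^+\|<1$, then $\sv^++\delta\mathbf 1\in\CC$ for a small $\delta>0$, and this holds him below $v_\theta$, a contradiction. For the converse, $\sv^+$ holds the given type to $0$. A vector holding him below $0$ is at least $(1+\delta)\sv^+$ for some $\delta>0$, so it is not in $\CC$.

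(ii) A best response yields at least $v_\theta$, so $c_i\le s_i$ in every feasible outcome $(\cc,i)$. Conversely, let $0\le x\le s_i$ and lower the $i$-th entry of $\sv^+$ to $x$. Then $i$ yields at least $v_\theta$, and every other target at most $v_\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:useless}}

\begin{proof}
Let $T=\{0,1,2\}$, $\ud(\cc,0)=1-\epsilon+\epsilon c_0$, and $\ud(\cc,i)=\epsilon c_i$ for $i=1,2$. Every type with $s_0\ge0$ has $\hat u(\theta)\ge1-\epsilon$, and every lottery has $\ud(L)\le\sigma_0+\epsilon$. So it suffices to find a type with $s_0\ge0$ whose optimal lotteries all have $\sigma_0\le\epsilon$. For $j\in\{1,2\}$ and $\delta>0$, let $\theta_j$ have utility $1-c_j$ on $j$ and $-\delta c_i$ on each $i\ne j$. This type has $s_0=0$.

\paragraph{Deterministic policies.}
The vector $\qq$ of Theorem~\ref{thm:collapse} has $q_j\le1/2$ for some $j\in\{1,2\}$, and $j$ is the only best response of $\theta_j$ to $\qq$.

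\paragraph{QR policies.}
As $m=1$, the only SSE strategy on a report is its vector $\sv^+$. A report with thresholds $(-1,1,0)$ leads to an uncovered attack on target $2$ with probability $\rho_1=1/(1+e^{\varphi\epsilon})$, so it gives $\theta_2$ at least $\rho_1-\delta$. Any report that leads to $\sigma_0>0$ has $\sigma_2\le\rho_2=1/(1+e^{\varphi(1-2\epsilon)})$, so it gives $\theta_2$ at most $\rho_2<\rho_1$. For $\delta<\rho_1-\rho_2$, all optimal lotteries of $\theta_2$ have $\sigma_0=0$.

\paragraph{Truthful policies.}
Suppose that every type with $s_0\ge0$ has an optimal lottery with $\sigma_0>\epsilon$. For $r\in[0,1]$, $w\in[1/2,2]$ and $x\le v:=r/(1+w)$, let $\theta(x,r,w)$ have utilities
\[
x-c_0,\qquad r-wc_1,\qquad 1-c_2 .
\]
Its value is $v$ and its thresholds are $(x-v,\,v,\,1-v)$. Its optimal utility is a maximum of affine functions of $(x,r,w)$, and is convex and continuous.

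If $x<v$, the truthful lottery has $\sigma_0=0$. Two such types that differ only in $x$ therefore value each other's truthful lotteries equally, and so have the same optimal utility. By continuity, the optimal utility is a function $W(r,w)$ for all $x\le v$. Taking $x=-1$ shows that $W$ is convex, and nondecreasing in $r$. If $r=0$, the truthful lottery has $y_1=0$. The same comparison shows that $W(0,w)=W_0$ does not depend on $w$.

Let $r>0$. The type $\theta(r/3,r,2)$ has $s_0=0$, so it has an optimal lottery with $\sigma_0>\epsilon$. Evaluating this lottery for $\theta(r/2,r,1)$ gives
\[
W(r,1)\ge W(r,2)+\epsilon r/6 .
\]
Since $(r/3,1)=\frac13(r,2)+\frac23(0,\frac12)$, convexity gives $W(r/3,1)-W_0\le\frac13(W(r,2)-W_0)$. Thus $Q(r)=(W(r,1)-W_0)/r$ satisfies $Q(r/3)\le Q(r)-\epsilon/6$. Iterating from $r=1$ contradicts $Q\ge0$.
\end{proof}

\section{Necessity in Theorem~\ref{thm:main}}
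\label{app:necessity}

\begin{proof}
Fix $m\ge2$, $N>0$ and $\epsilon,\delta\in(0,1/2)$. Let $T=\{0\}\cup A\cup B$ with $|A|=|B|=m$, and let
\[
\ud(\cc,0)=c_0,\qquad \ud(\cc,i)=\epsilon c_i\ \ (i\in A),\qquad \ud(\cc,i)=\epsilon+\epsilon^2c_i\ \ (i\in B).
\]
Covering target $0$ with probability $\epsilon$ and each target of $A$ with probability $1-\epsilon$ shows that $\ol u\ge\epsilon(1-\epsilon)$. Let $\pi$ be an $(\ell,g)$-policy for this game.

\paragraph{Step 1: some attacks must succeed.}
Let $\beta$ have utility $-c_0$ on target $0$, $N(1-c_i)$ on $A$, and $1-c_i$ on $B$. Its value is $N/(N+1)$. Its thresholds are $N/(N+1)$ on $A$, $1/(N+1)$ on $B$, and negative on $0$. So $L^0=\pi(\beta)$ has $\sigma_0=0$. For $S\subseteq T$ and a lottery $L$, let $x_S(L)=\sum_{i\in S}(\sigma_i-y_i)$ be the probability of a successful attack in $S$. Every outcome feasible for $\beta$ gives $\beta$ at least its value, so
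\[
N\,x_A(L^0)+x_B(L^0)\ge\frac N{N+1}.
\]
The zero-sum type, with $\ua_\theta=-\ud$, chooses the lottery that is worst for the defender. Hence
\[
(1-\ell)\,\epsilon(1-\epsilon)\le\ud(L^0)\le\epsilon\,(1-x_A(L^0))+\epsilon^2,
\]
which gives $x_A(L^0)\le\ell+2\epsilon$. For $\kappa=\max\{x_A(L^0),x_B(L^0)\}$ we obtain
\begin{equation}
\label{eq:kappa}
\kappa\ge\frac N{(N+1)^2}\qquad\text{and}\qquad\kappa\ge\frac N{N+1}-N(\ell+2\epsilon).
\end{equation}
Choose a set $S$ of $m-1$ targets, inside $A$ or inside $B$, with $x_S(L^0)\ge(1-1/m)\kappa$.

\paragraph{Step 2: other types exploit these attacks.}
For $t\in(0,1]$, let $\theta_t$ have utility $t-c_0$ on target $0$, $t(1-c_i)$ on $S$, and $-\epsilon tc_i$ elsewhere. By Lemma~\ref{lmm:thresholds}, its thresholds are $t$, $1$ and $0$ respectively, and $\hat u(\theta_t)\ge t$. Its utility for a lottery $L$ is
\[
t\,\Lambda(L)-y_0(L),\qquad\text{where }\ \Lambda(L)=\sigma_0+x_S(L)-\epsilon\sum_{i\notin S\cup\{0\}}y_i\ \le\ 1 .
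\]
Let $L_t$ be an optimal lottery of $\theta_t$ with $\ud(L_t)\ge g(t)$. Targets other than $0$ give the defender at most $2\epsilon$, so $y_0(L_t)\ge g(t)-2\epsilon$.

The optimal utility $U(t)=\max_{t'}\big(t\Lambda(L_{t'})-y_0(L_{t'})\big)$ is convex and Lipschitz, with $U'(t)=\Lambda(L_t)$ almost everywhere. Therefore, almost everywhere,
\[
\frac{d}{dt}\,\frac{U(t)}t=\frac{y_0(L_t)}{t^2}\ge\frac{g(t)-2\epsilon}{t^2}.
\]
At one end, $U(\delta)/\delta\ge\Lambda(L^0)\ge(1-1/m)\kappa-\epsilon$. At the other, $U(1)\le1-g(1)+2\epsilon$. Integrating from $\delta$ to $1$ gives
\[
g(1)+\int_\delta^1\frac{g(t)}{t^2}\,dt\ \le\ 1-\Big(1-\frac1m\Big)\kappa+\epsilon+\frac{2\epsilon}\delta .
\]

\paragraph{Step 3: limits.}
Substitute either bound in \eqref{eq:kappa}, and let $\epsilon\to0$, $m\to\infty$, and then $\delta\to0$. The first bound with $N=1$ gives $I(g)\le3/4$. The second gives $I(g)\le\frac1{N+1}+N\ell$. For $0<\ell<1/4$, taking $N=\ell^{-1/2}-1$ yields $I(g)\le2\sqrt\ell-\ell$. For $\ell=0$, let $N\to\infty$.
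\end{proof}

\section{Correctness of the Menu}

\subsection{Proof of Lemma~\ref{lmm:fallback}}

We first choose how often to induce each attack. Targets that are covered less than in $\ol\cc$ are a risk to the defender, so they receive less probability.

\begin{Lemma}
\label{lmm:split}
Let $\sv$ be the thresholds of a type. Let $P$ be a distribution on $\{i:s_i>0\}$ with $\sum_{i:P_i>0}P_i\ol c_i/s_i\le1$. There are a distribution $\sigma$ on the support of $P$ and numbers $b_i\in[0,\sigma_i]$ such that
\[
\sum_i\sigma_i\,\ud(s_i,i)\ge(1-\alpha^2)\,\ol u,\qquad\sum_ib_i=1-f,\qquad b_i^2\le4\mu P_i\sigma_i\ \text{ for all }i.
\]
\end{Lemma}

\begin{proof}
Split the support of $P$ into $J=\{i:s_i\ge\ol c_i\}$ and its complement $J'$. The hypothesis implies $\rho:=P(J)>0$. Put
\[
\tau=\min\{\alpha^2/\rho,\ 1-\rho\},\qquad\sigma=(1-\tau)\,P(\cdot\mid J)+\tau\,P(\cdot\mid J'),
\]
omitting the second term if $\rho=1$.

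On $J$ we have $\ud(s_i,i)\ge\ol u$. On $J'$ we have $\ud(s_i,i)\ge(s_i/\ol c_i)\,\ol u$, since $\pd_i\ge0$. The Cauchy--Schwarz inequality and the hypothesis give $\sum_{i\in J'}P_is_i/\ol c_i\ge(1-\rho)^2$. So the defender's utility is at least
\[
\big(1-\tau+\tau(1-\rho)\big)\,\ol u=(1-\rho\tau)\,\ol u\ge(1-\alpha^2)\,\ol u .
\]

Let $a_1=\sqrt{\rho(1-\tau)}$ and $a_2=\sqrt{\tau(1-\rho)}$. The numbers $b_i$ exist provided that
\begin{equation}
\label{eq:split}
\sum_i\min\big\{\sigma_i,\,2\sqrt{\mu P_i\sigma_i}\big\}=\min\{1-\tau,\,2\sqrt\mu\,a_1\}+\min\{\tau,\,2\sqrt\mu\,a_2\}
\end{equation}
is at least $1-f$. By \eqref{eq:constants}, $1\ge2\sqrt\mu\ge4\mu\ge1-f$. If $\tau=1-\rho$, then \eqref{eq:split} equals $2\sqrt\mu$. Otherwise $\rho\tau=\alpha^2$ and $\rho+\tau\le1$. In this case \eqref{eq:split} is the least of four sums. One of them is $1$, and we check the other three.
\begin{itemize}
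\item Since $a_2\ge\tau$, we have $1-\tau+2\sqrt\mu\,a_2\ge2\sqrt\mu$.
\item Since $2\alpha\le\rho+\tau\le1$, we have $\alpha\le\sqrt{(1-\rho)(1-\tau)}\le1-\alpha$. Hence
\[
(a_1+a_2)^2=1-\big(\sqrt{(1-\rho)(1-\tau)}-\alpha\big)^2\ge1-(1-2\alpha)^2=4\mu,
\]
and so $2\sqrt\mu\,(a_1+a_2)\ge4\mu$.
\item Let $k=\sqrt{(1-\tau)/\tau}$ and $k_0=\sqrt{(1-\alpha)/\alpha}\ge1$. Then $\tau=1/(1+k^2)$, $\alpha=1/(1+k_0^2)$, $a_1=\alpha k$, $\sqrt\mu=\alpha k_0$ and $1-f=\alpha^2(1+3k_0^2)$. Expanding gives
\[
\tau+2\sqrt\mu\,a_1-(1-f)=\alpha^2\tau\,(k-k_0)^2\,(k_0^2+2k_0k-1)\ge0 .\qedhere
\]
\end{itemize}
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lmm:fallback}]
Let the report have thresholds $\sv$. If $s_i=1$ for some $i$, use the lottery that attacks $i$ at coverage $1$. It gives the defender $\rd_i\ge\ol u$, and it has at least the coverage of the level-$0$ offer placed entirely on $i$.

Otherwise $\sum_is_i^+=m$. Apply Lemma~\ref{lmm:split} with $P=\sv^+/m$, and use $(\sigma,\sigma\circ\sv^+)$. This lottery is feasible for the report and implementable, and it gives the defender at least $(1-\ell)\ol u$. Compare it with the level-$0$ offer that has congested masses $b_i$ and free masses $\sigma_i-b_i$. As $1-f\ge2\mu$, that offer has covered mass
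\[
b_i\,h\Big(\frac{mb_i}{2\mu}\Big)\le\frac{mb_i^2}{4\mu}\le mP_i\sigma_i=\sigma_is_i^+
\]
on target $i$. So the lottery lies in $\MM$.
\end{proof}

\subsection{Proof of Lemma~\ref{lmm:congestion}}

\begin{proof}
For real $Z\ge0$, let $v(Z)=\min\{\max_i\ua_\theta(\cc,i):\cc\in[0,1]^n,\ \sum_ic_i\le Z\}$. This is the value of a linear program with right-hand side $Z$, and is continuous, convex and nonincreasing. We have $v(0)=R$ and $v(m)=0$. For $\zz\ge0$ define the concave potential
\[
\Phi(\zz)=\sum_i\int_0^{z_i}\ua_\theta(\min\{1,x\},i)\,dx=\sum_iz_i\,\ua_\theta(h(z_i),i),
\]
and let $F(Z)$ be its maximum subject to $\sum_iz_i=Z$.

Let $Z>0$ and let $\zz$ be a maximizer. By the first-order conditions there is a number $\omega$ with
\begin{equation}
\label{eq:foc}
\ua_\theta(\min\{1,z_i\},i)\le\omega\quad\text{for all }i,\qquad\text{with equality if }z_i>0 .
\end{equation}
The coverage $(\min\{1,z_i\})_i$ shows that $v(Z)\le\omega$. A coverage $\cc\in[0,1]^n$ that holds the attacker below $\omega$ must have $c_i>z_i$ whenever $z_i>0$, which exceeds the budget. So $\omega=v(Z)$. By concavity and \eqref{eq:foc}, $F(Z')\le F(Z)+v(Z)(Z'-Z)$ for all $Z'\ge0$. Since $F$ is Lipschitz and $F(0)=0$, it follows that
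\begin{equation}
\label{eq:potential}
F(Z)=\int_0^Zv(x)\,dx .
\end{equation}

For $b>\mu$ and $Z=Z(b)$, a congested part contributes $(b/Z)\,\Phi(Z\lambda)$. So $V(b)=(b/Z)F(Z)$. Statements (i) and (ii) follow from \eqref{eq:foc}, because $v(Z)\ge0$ when $b\le2\mu$ and $v(Z)\le0$ when $b\ge2\mu$. For $b=\mu$ we have $Z=0$ and $V(\mu)=\mu R$, and (i) holds with all mass on a target with $w_is_i=R$.

It remains to prove monotonicity. For $b\ge2\mu$ we have $V(b)=(2\mu/m)F(Z(b))$ with $Z(b)\ge m$, and $F$ is nonincreasing beyond $m$. For $\mu<b\le2\mu$, put $\tau=Z(b)/m\in(0,1]$. Then $b=2\mu/(2-\tau)$, and
\[
V(b)=\mu\cdot\frac{\int_0^\tau v(mx)\,dx}{\int_0^\tau(1-x)\,dx}.
\]
As $v$ is convex and $v(m)=0$, the ratio $v(mx)/(1-x)$ is nonincreasing on $[0,1)$. The fraction above is a weighted average of this ratio over $[0,\tau]$. It is therefore nonincreasing in $\tau$, and tends to $R$ as $\tau\to0$. Since $\tau$ increases with $b$, the proof is complete.
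\end{proof}

\section{Computation and Scheduling Constraints}

\subsection{Proof of Theorem~\ref{thm:time}}

\begin{proof}
We may assume $I(g)>0$. Here $\zeta>0$, and $\nu$ consists of finitely many rational atoms. Let $\nu_{\min}$ be the least of their masses. Only level $0$ and the levels at the atoms need be considered.

Fix a level, and write $b=b(K)$ and $Z=Z(b)\le2m$. A congested mass $x$ on a target has covered mass $\phi(x)=x\,h(Zx/b)$. The function $\phi$ is convex, nondecreasing and piecewise quadratic. Let $\delta=\zeta\nu_{\min}/(3n)$, and let $\tilde\phi$ be the maximum of the tangents to $\phi$ at the multiples of $\delta$ in $[0,1]$. Writing $x^-$ for $x$ rounded down to a multiple of $\delta$, we have $\phi(x^-)\le\tilde\phi(x)\le\phi(x)$. Define \emph{relaxed offers} with $\tilde\phi$ in place of $\phi$, and define $\tilde\MM$ from them as $\MM$ was defined from offers. Then $\tilde\MM\supseteq\MM$, so $\tilde\MM$ is a menu with the same fallbacks. Relaxed offers still satisfy \eqref{eq:revenue}.

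Fix a normalized type. If $Z=0$, the relaxation changes nothing. Otherwise, let $b_i$ be the masses of a relaxed congested part, and put $Z'=(Z/b)\sum_ib_i^-$, so that $0\le Z-Z'\le Zn\delta/b$. By \eqref{eq:potential}, this part contributes at most
\[
n\delta R+\sum_i\big(r_ib_i^--w_i\phi(b_i^-)\big)\ \le\ n\delta R+\frac bZ\,F(Z')\ \le\ V(b)+2n\delta R .
\]
The last step uses $v\ge v(2m)\ge2v(m)-v(0)=-R$ on $[0,2m]$. Now let $K=\hat u(\theta)$. By the proof of Lemma~\ref{lmm:key}, a relaxed offer of a level $K'$ with $g(K')<g(K)$ gives the attacker at most
\[
\ua_\theta(L_\theta)-\zeta R\,\nu_{\min}+2n\delta R<\ua_\theta(L_\theta).
\]
If $g(K)>(1-\alpha^2)\ol u$, then $L_\theta\in\tilde\MM$, so every maximizer over $\tilde\MM$ gives the defender at least $g(K)$. Thus every optimal report meets the guarantee.

To run Algorithm~\ref{alg:policy} on $\tilde\MM$, compute $\ol\cc$ and the report's thresholds by linear programming. The fallback is given by the rational formula in Lemma~\ref{lmm:split}. Step~2 is one linear program per level, minimizing $\gamma\in[0,1]$. Its other variables are the free mass, the congested mass $b_i$, and the share of each atom placed on each target $i$. Its constraints say that these masses have the required totals and add up to $\sigma_i$ on each target, that the covered mass on $i$ is at most $\gamma\sigma_is_i^+$, and that the defender gets at least $(1-\alpha^2)\ol u$.

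There may be exponentially many tangent constraints, but each has polynomial bit length, and the highest tangent at $b_i$ is at a grid point adjacent to $b_i$. So separation takes polynomial time. Exact linear optimization over a rational polyhedron with a polynomial-time separation oracle and constraints of polynomial bit length takes polynomial time \cite[Theorem~6.4.9]{gls}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schedules}}

\begin{proof}
For necessity, repeat Appendix~\ref{app:necessity} with every lottery replaced by its expectation over the public draw. That proof uses only linear inequalities: $L^0$ is feasible for $\beta$, each type likes his chosen lottery at least as much as $L^0$ and the choices of other types, and the chosen lotteries meet the guarantee. All of these hold in expectation.

For sufficiency, we may assume $I(g)>0$. Let $\|\cdot\|$ be the gauge of $\CC$. Lemmas~\ref{lmm:thresholds}, \ref{lmm:menu} and~\ref{lmm:split} hold with the same proofs. For a report with thresholds $\sv$, take a supporting vector $\eta\ge0$ with $\eta\cdot\sv^+=1\ge\eta\cdot\cc$ for all $\cc\in\CC$. Apply Lemma~\ref{lmm:split} with $P=\eta\circ\sv^+$, and let the fallback be $(\sigma,\sigma\circ\sv^+)$. It gives the defender at least $(1-\ell)\ol u$, and it has $y_i\ge b_i^2/(4\mu\eta_i)$ on the support of $\sigma$. A normalized type with parameters $\sv'$, $w'_i$ and $R$ therefore gets from it at most
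\[
fR+\sum_{i:\sigma_i>0}w_i'\Big(s_i'b_i-\frac{b_i^2}{4\mu\eta_i}\Big)\ \le\ fR+\mu\sum_{i:s'_i>0}\eta_i\,w_i'\,(s_i')^2\ \le\ (f+\mu)R=(1-\Gamma)R .
\]

Fix $t\in(0,1]$. A \emph{$t$-option} places mass $1-\Gamma$ on any target at coverage $0$. It places mass $\Gamma$ at coverage $\chi_i(t)$ on a target $i$ with $\rd_i\ge t$ for which this coverage is attainable in $\CC$. Such a lottery is implementable and gives the defender at least $\Gamma t$. Let $\MM_t$ be the closure of the set of fallbacks, together with the $t$-options that give the defender at least $(1-\ell)\ol u$.

The policy of $\MM_t$ always gives her $(1-\ell)\ol u$. It also gives her $\Gamma t$ against each type with $\hat u(\theta)\ge t$. This is immediate if $\Gamma t\le(1-\ell)\ol u$. Otherwise all $t$-options are in $\MM_t$, and one of them gives this type at least $(1-\Gamma)R$, so some $t$-option is optimal for him.

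Finally, draw $t$ from the measure $\nu/\Gamma$, whose mass is at most $1$, and announce the policy of $\MM_t$. With the remaining probability, play $\ol\cc$. The defender's expected utility against $\theta$ is at least $(1-\ell)\ol u$, and at least $\int_{(0,\hat u(\theta)]}t\,d\nu(t)=g(\hat u(\theta))$.
\end{proof}

\end{document}
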